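# Exact existence domain of band-gap solitons in nonlinear optically induced lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all propagation constants for which a localized beam and a sign-changing nonlinear periodic wave form a stationary composite soliton. The result holds for every saturation level, every such grating, and both signs of the nonlinearity. Each point of each finite gap carries infinitely many solitons, including two of different symmetry, and finite-power states survive at one edge of every higher gap. We also prove that any nonzero saturation opens infinitely many gaps.

A periodic light pattern in a photorefractive crystal acts as a lattice that can trap a second beam [1]. Desyatnikov, Ostrovskaya, Kivshar, and Denz [2] proposed letting the pattern itself propagate nonlinearly, so that the trapped beam deforms it. They computed the resulting *band-gap solitons* in the lowest gaps of selected gratings in a saturable medium, and tested their stability by simulation. Shin [3] then obtained closed-form solutions in the integrable Kerr limit by a Darboux transformation. For a review of lattice solitons, see Ref. [4].

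The theory is much more complete for a *rigid* lattice. There, two types of solitons bifurcate from a band edge [5], and variational methods give solitons throughout the gaps [6] and decaying solutions at a gap edge [7]. These results do not cover a lattice that responds to the probe. Its two halves shift by an unknown distance, and its deformation competes with the self-action of the probe, so even the sign of the net nonlinearity is not known in advance. Geometric constructions of homoclinic orbits, such as those of Refs. [8,9], assume a generic system or a small parameter. To our knowledge, the existence of band-gap solitons in a saturable medium has not been proved.

In this Letter, we give a *necessary and sufficient* condition for their existence, without a small parameter or integrability. The key step is a sharp inequality showing that the probe always changes the action of a lattice cell in the same direction. The sum of these changes is the area of a plane region, so it is bounded, and this forces localization.

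We use the model of Ref. [2],
$$
i\partial_zE_n+\partial_x^2E_n+\sigma N(I)E_n=0,\qquad I=|E_1|^2+|E_2|^2,
$$
with $\sigma=+1$ (focusing) or $\sigma=-1$ (defocusing). Real stationary profiles, $E_n=u_n(x)e^{i\sigma k_nz}$, obey
$$
u_n''+\sigma[N(I)-k_n]u_n=0,\qquad n=1,2. \tag{1}
$$
Put $F(I)=\int_0^IN$, $\Phi=IN-F$, and $N_\infty=\sup N$. We assume only that $N$ is smooth, $N(0)=0$, $N'>0$, and $\Phi\to\infty$ as $I\to\infty$. This includes $N=I/(1+sI)$ for all $s\ge0$. Equation (1) has the first integral
$$
H=\tfrac12|u'|^2+V(u),\qquad V=\tfrac\sigma2\left[F(I)-k_1u_1^2-k_2u_2^2\right],
$$
and implies the virial identity
$$
\tfrac12I''=2|u'|^2-2H-\sigma\Phi(I). \tag{2}
$$

A *grating* is a sign-changing periodic solution $(g,0)$, an oscillation in the potential $P(u)=V(u,0)$. These are the sn- and cn-type waves used in Ref. [2]. The nodeless waves, discarded there as unstable, are not considered. We take $g(0)=0$, $g>0$ on $(0,L)$, and $g(x+L)=-g(x)$. The amplitude is $A=g(L/2)$, and from now on $H=P(A)>0$ is fixed.

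A weak probe satisfies Hill's equation
$$
v''+\sigma[N(g^2)-k_2]v=0. \tag{3}
$$
A *gap* is a maximal open interval $(k_-,k_+)$ of values of $k_2$ for which Eq. (3) has no nonzero bounded solution. We use the following facts from Floquet theory [10].

The potential is even, so the monodromy matrix over $[0,L]$ has equal diagonal entries. This matrix is elliptic or $\pm\mathrm{Id}$ in the interior of the spectrum, and is a nontrivial Jordan block at a gap edge. Its trace exceeds $2$ in the semi-infinite gap and is below $-2$ in the first finite gap. Counting collapsed gaps, the closure of the $j$th finite gap contains the $j$th Dirichlet eigenvalue on $[0,L]$. The first of these eigenvalues is $k_1$, with eigenfunction $g$. Finally, the Bloch wave $\psi$ at $k_-$ has a definite parity about $x=0$ and about $x=L/2$.

The Lamé approximation used in Ref. [2] gives a single finite gap, and it is exact for $s=0$. In contrast, *for $N=I/(1+sI)$ with $s>0$, every grating has infinitely many gaps.* Otherwise $N(g^2)$ would extend meromorphically to the complex $x$ plane by the Its–Matveev formula [11], and so would $I=g^2$. With $\ell=\ln(1+sI)$, the first integral reads
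$$
I'^2=4I\left[2H+\sigma(k_1-1/s)I+\sigma\ell/s^2\right].
$$
Hence $\ell$ is meromorphic. It has no poles, because $e^\ell=1+sI$ has no essential singularity. Wherever $\ell\in2\pi i\mathbb Z$ we have $I=0$, hence $I'=0$ and $\ell'=0$. This is impossible, since a nonconstant entire function has at most two finite values all of whose preimages are multiple [12].

A *band-gap soliton* is a solution of Eq. (1) with $0<\int u_2^2\,dx<\infty$ such that, for some shifts $x_\pm$, the functions $u_1-g(x-x_\pm)$ and $u_2$ tend to zero with their first derivatives as $x\to\pm\infty$. Our main result is the following.

**Theorem.** *Fix any grating. A band-gap soliton exists if and only if one of the following holds:*

*(i) $k_-<k_2\le k_+$ for a finite gap, and $k_2\ne k_1$;*

*(ii) $\sigma=+1$, $k_2$ lies in the semi-infinite gap $(k_-,\infty)$, and $k_2<N_\infty$.*

*For each such $k_2$ there is a soliton with $u_1$ odd and with $u_2$ of the parity that $\psi$ has about $0$. Inside the gap there is also one with $u_1$ even and with $u_2$ of the parity that $\psi$ has about $L/2$.*

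*Inside the gap all solitons are exponentially localized, and infinitely many are distinct up to translations, reflections, and sign changes. At $k_2=k_+$ none is exponentially localized.*

Two exclusions are immediate. If $k_2=k_1$, the Wronskian of $u_1$ and $u_2$ is constant and vanishes at infinity, so $u_2$ is proportional to $u_1$ and cannot decay. If $\sigma=+1$ and $k_2\ge N_\infty$, then $u_2^2$ is convex and cannot decay at both ends. We leave these cases aside from now on.

We first show that one of the two fields may be assumed to oscillate uniformly. Let $\sigma=-1$, and define $I_*$ by $\Phi(I_*)=2H$. By Eq. (2), every local maximum of $I$ is at most $I_*$. Hence $I\le I_*$ for the grating and for every soliton.

Moreover, $N(I_*)<k_1$. Otherwise convexity of $F$ would give
$$
2H=\Phi(I_*)\ge N(I_*)u^2-F(u^2)\ge2P(u)
$$
for all $u$, whereas $P>H$ just beyond $A$. We may therefore modify $N$ above $I_*$, keeping our assumptions, so that $N_\infty<k_1$. This changes neither the grating nor the set of solitons. After this modification all solutions are global, and by Sturm's theorem $u_1$ vanishes on every interval of some fixed length $T_0$.

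For $\sigma=+1$ both $k_n$ are below $N_\infty$, so the level set of $H$ is compact. Put $k=\min(k_1,k_2)$. We claim that, along any trajectory on this level, every solution of $\phi''+[N(I)-k]\phi=0$ vanishes on every interval of some fixed length $T_0$.

If not, translation and compactness give a trajectory for which
$$
\int\{\phi'^2+[k-N(I)]\phi^2\}\,dx\ge0\qquad\text{for all }\phi\in H^1(\mathbb R).
$$
Take $\phi=e^{-\delta|x|}u_j$, where $u_j$ has the larger propagation constant. The integral equals $(\delta^2-|k_1-k_2|)\int\phi^2dx$, so $u_j\equiv0$. The other component then solves a scalar focusing equation with $H>0$, and so it changes sign periodically. This contradicts the nonnegativity of the form.

We now describe a solution by its data at successive nodes of $u_1$. Let $\zeta=(q,p)$ satisfy
$$
\epsilon(\zeta)=2H-p^2-2V(0,q)\ge0 .
$$
Write $u=(\sqrt\epsilon\,w,v)$, where $w$ and $v$ solve the two equations (1) with $I=\epsilon w^2+v^2$ and initial data $(w,w',v,v')=(0,1,q,p)$. This also makes sense for $\epsilon=0$. If $w$ has a first positive zero $T$, we call $[0,T]$ a *cell* and set
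$$
f(\zeta)=\nu\,\big(v(T),v'(T)\big),
$$
with a sign $\nu$ to be chosen below.

The map $f$ is odd and continuous on a relatively open subset of $\{\epsilon\ge0\}$, and it vanishes only at $0$. Where $\epsilon>0$ it is smooth and injective, and its image again has $\epsilon>0$. Near the origin,
$$
f(\zeta)=M\zeta+O(|\zeta|^3),\qquad T=L+O(|\zeta|^2),
$$
where $M$ is $\nu$ times the monodromy matrix of Eq. (3), and $\int_0^Tv^2dx$ is comparable to $|\zeta|^2$. Thus solitons correspond exactly to nonzero two-sided orbits of $f$ with $\sum|\zeta_n|^2<\infty$. In particular, summability of $T-L$ gives the finite shifts $x_\pm$.

Define the *excess action* of a cell by
$$
S(\zeta)=\sigma(HT-J)+\frac12\int_0^T\Phi(I)\,dx,
$$
$$
J=\int_0^Lg'^2dx=2\int_0^A\sqrt{2[H-P(u)]}\,du .
$$
Integrating Eq. (2) gives $\sigma S=\int_0^T|u'|^2dx-\frac12[vv']_0^T-J$, so $S(0)=0$. At fixed $H$, the variation of $\int_0^T|u'|^2dx$ is the boundary term $[u'\cdot du]$, and $u_1=0$ at both ends. Therefore
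$$
f^*\lambda-\lambda=dS,\qquad \lambda=\tfrac\sigma2(p\,dq-q\,dp).
$$
It follows that $f$ preserves area. For an arc $\Gamma$ in $\{\epsilon>0\}$ from $0$ to $\zeta$ on which $f^m$ is defined, we also get
$$
\int_{f^m\Gamma}\lambda=\int_\Gamma\lambda+\sum_{i=0}^{m-1}S(f^i\zeta). \tag{4}
$$

The central estimate is that *the excess action is positive, however strongly the cell is deformed:*
$$
S(\zeta)>0\quad(\zeta\ne0),\qquad S(\zeta)\ge\gamma|\zeta|^4\quad\text{near }0. \tag{5}
$$
Here and below $\gamma$ denotes positive constants. The proof is in the spirit of Keller's bounds on a potential with a prescribed lowest eigenvalue [13].

For $\phi\in H_0^1(0,T)$ put
$$
D=F(\phi^2)-F(I)-N(I)(\phi^2-I),
$$
$$
\mathcal L[\phi]=\int_0^T\{\phi'^2+\sigma[k_1-N(I)]\phi^2\}\,dx .
$$
Strict convexity of $F$ gives $D\ge0$, with equality only where $\phi^2=I$. Since $w$ is a positive Dirichlet solution, $\mathcal L\ge0$, with equality exactly on multiples of $w$. Direct substitution gives
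$$
S=\frac12\int_0^TD\,dx-\frac\sigma2\mathcal L[\phi]+\sigma\left\{\int_0^T\Big[\tfrac12\phi'^2+H-P(\phi)\Big]dx-J\right\}. \tag{6}
$$

For $\sigma=+1$, let $\phi$ be the multiple of $w$ with maximum $A$. Then $\mathcal L[\phi]=0$ and $P(\phi)\le H$. The last integrand is at least $|\phi'|\sqrt{2[H-P(\phi)]}$, so its integral is at least $J$.

For $\sigma=-1$, take $\phi(x)=g(\min\{x,T-x,L/2\})$. The last integral then equals $2\int_0^{\min(T,L)/2}g'^2dx\le J$.

In both cases all three terms of Eq. (6) are nonnegative. If $S=0$, then $\phi$ is a multiple of $w$ and $I=\phi^2$, so $v$ is a multiple of $w$. Since $k_2\ne k_1$, this forces $v=0$.

For small $\zeta$, decompose $\phi=\rho w+r$ with $r\perp w$ in $L^2(0,T)$. Uniformly in $\zeta$, we have $D\ge\gamma(I-\phi^2)^2$ and $\mathcal L[\phi]\ge\gamma\|r\|^2$, and $r=0$ when $\sigma=+1$. Since $\phi$ and $\rho w$ are bounded, Eq. (6) yields
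$$
S\ge\gamma\|I-\rho^2w^2\|^2\ge\gamma\,\mathrm{dist}(v^2,\mathbb Rw^2)^2 .
$$
As $\zeta\to0$, $w$ tends to a multiple of $g$. Every limit of $v/|\zeta|$ is a nonzero solution of Eq. (3), whose square is not a multiple of $g^2$. The distance is therefore at least $\gamma|\zeta|^2$, which proves (5).

This estimate controls the soliton tails. Let $k_2$ lie in the closure of a gap, and choose $\nu$ so that the diagonal entries of $M$ are positive. Inside the gap the off-diagonal entries have a common sign $\kappa$. Introduce the coordinates
$$
(\xi,\eta)=(q,\kappa p)\ \text{ if }\sigma\kappa=1,\qquad(\xi,\eta)=(p,\kappa q)\ \text{ if }\sigma\kappa=-1 .
$$
Then $\lambda=\frac12(\eta\,d\xi-\xi\,d\eta)$ and
$$
M=\begin{pmatrix}a&b\\c&a\end{pmatrix},\qquad a\ge1,\quad b,c\ge0,\quad bc=a^2-1 .
$$
The solution of Eq. (3) that decays at $-\infty$ obeys the Wronskian identity
$$
\partial_{k_2}\frac{v'(0)}{v(0)}=\frac{\sigma}{v(0)^2}\int_{-\infty}^0v^2dx .
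$$
Hence the slope $\sqrt{c/b}$ of the unstable direction increases with $k_2$. Exactly one of $b,c$ vanishes at an edge, so $c=0$ at $k_-$ and $b=0$ at $k_+$. In particular, the data of $\psi$ lie on the axis $\eta=0$.

At $k_-$ the odd map $f$ has the expansion
$$
\xi\mapsto\xi+b\eta+O(|\zeta|^3),\qquad\eta\mapsto\eta-\beta\xi^3+O(|\eta||\zeta|^2+|\zeta|^5), \tag{7}
$$
and at $k_+$ it has the expansion
$$
\eta\mapsto\eta+c\xi+O(|\zeta|^3),\qquad\xi\mapsto\xi+\beta\eta^3+O(|\xi||\zeta|^2+|\zeta|^5). \tag{8}
$$
Apply Eq. (4) to a segment of the axis fixed by $M$. In either case $S=\beta|\zeta|^4/4+O(|\zeta|^6)$ on that axis, so $\beta>0$ by (5).

We can now exclude the interior of the spectrum and the edges $k_-$. In the interior, let $R$ be a positive definite quadratic form preserved by $M$. At $k_-$, let $R=2b\eta^2+\beta\xi^4$, for which the terms $\xi^3\eta$ produced by (7) cancel. In both cases
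$$
R(f\zeta)=[1+O(|\zeta|^2)]\,R(\zeta).
$$
Along a nonzero square-summable orbit, $R$ would then tend to a positive limit, which is impossible.

For $k_-<k_2\le k_+$ we use instead the function $G=\xi\eta=\kappa qp$. In a small open disc $B$ about the origin,
$$
G(f\zeta)-G(\zeta)\ge
\begin{cases}\gamma|\zeta|^2,&k_2<k_+,\\ \gamma(\xi^2+\eta^4),&k_2=k_+.\end{cases} \tag{9}
$$
Indeed, inside the gap the quadratic part $ac\xi^2+2bc\xi\eta+ab\eta^2$ is positive definite. At the edge, (8) gives $c\xi^2+\beta\eta^4+O(|\xi||\zeta|^3+|\zeta|^6)$. We take $B$ so small that $\epsilon>0$ and $|q|<A$ in it.

To construct solitons, assume (i) or (ii). Then *the intensity is uniformly bounded on all chains of cells that start in $B$ and end with $G>0$.* For $\sigma=+1$ this follows from compactness. For $\sigma=-1$ and $k_2>k_1$, we have $V(u)\ge P(|u|)$ with $P$ increasing, so $|u|\le A$.

For $\sigma=-1$ and $k_2<k_1$, the gap must be the first one, so $\nu=-1$. Below the first Dirichlet eigenvalue, the solution of Eq. (3) with data $(0,1)$ is positive at $L$. Hence $\kappa=\nu=-1$, and $G>0$ means $I'=2qp<0$ at the final node. The maximum of $I$ is thus at the initial point or in the interior, and it is at most $I_*$.

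Next we follow an arc from the origin until one of its images first reaches an axis.

**Lemma.** *There are a compact subset $K$ of the domain of $f$ and a constant $C$ with the following property. Let $\zeta(\tau)$, $0\le\tau\le1$, be a smooth simple arc in $B$ with $\zeta(0)=0$, with $G>0$ for $\tau>0$, and with $\int\lambda\ge0$ on every initial piece. Suppose that the forward orbit of $\zeta(1)$ terminates or leaves $\{G>0\}$.*

*Then, for some $\tau_*>0$ and $m\ge1$, the map $f^m$ is defined on $\zeta([0,\tau_*])$, and the points $\zeta_i=f^i\zeta(\tau_*)$ satisfy*
$$
\zeta_i\in K\cap\{G>0\}\quad(i<m),\qquad\zeta_m\in\{\eta=0\},\qquad\sum_{i<m}S(\zeta_i)\le C. \tag{10}
$$

To prove this, let the orbit of $\zeta(1)$ terminate or leave by step $n$. Let $(0,\tau_*)$ be the maximal interval on which the first $n$ iterates exist and have $G>0$. It is nonempty by (9).

On this interval the intensity in all $n$ cells is bounded by a fixed $I_1$. The number of zeros of $v$ in each cell is independent of $\tau$, because the zeros are simple and $v\ne0$ at the ends. As $\tau\to0$ the cell approaches a grating cell, so this number is at most some $j_0$ independent of the arc and of $n$. One of $w,v$ vanishes on every interval of length $T_0$, and hence $T\le(j_0+1)T_0$.

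Let $K$ be the set of points with $\epsilon\ge0$ whose cells obey these bounds on $I$ and $T$. It is bounded. It is also closed, by continuous dependence and Sturm's positive lower bound on $T$. The first $n$ iterates therefore exist at $\tau_*$ as well. By maximality one of them has $G=0$, and we let $\zeta_m$ be the first.

The arc $f^m\zeta([0,\tau_*])$ is simple and lies, apart from its ends, in one open quadrant with $\xi\eta>0$. Close it by the axis segment from $\zeta_m\ne0$ to $0$, on which $\lambda$ vanishes. By Eqs. (4) and (5), this Jordan curve has
$$
\oint\lambda\ge\sum_{i<m}S(\zeta_i)>0 .
$$
It is therefore traversed clockwise, so its closing segment lies on $\eta=0$ rather than on $\xi=0$. The integral is the enclosed area, which is at most the area $C$ of a disc about $0$ containing $f(K)$. This proves the Lemma.

The same orientation argument excludes the defocusing semi-infinite gap, together with its edge $k_+$. There $k_2<k_1$, $\nu=\kappa=1$, and $(\xi,\eta)=(p,q)$. By (9), a soliton orbit would have $G>0$ in its left tail and $G<0$ in its right tail. Join a point of the left tail to $0$ by a segment in $B$, which we may take in the first quadrant.

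For $\sigma=-1$ the map $f$ is defined on all of $\{\epsilon\ge0\}$, so $\tau_*$ and $m$ exist without any bounds. The iterates stay in the first quadrant for $\tau<\tau_*$, and again $\zeta_m\in\{\eta=0\}$. The last cell thus has $v(0)>0$, $v(T)=0$, and $v'(T)>0$. Then $v$ has two zeros in $(0,T]$, and Sturm's theorem puts a zero of $w$ strictly between them. This contradiction completes the proof that (i) or (ii) is necessary.

We return to (i) or (ii) and construct the first soliton. As in Rabinowitz's construction of homoclinic orbits [14], it is a limit of long orbits with bounded action. For small $\delta$, the open set
$$
W=\{|\zeta|<\delta:\ G(\zeta)<0<G(f\zeta)\}
$$
is nonempty, by (9) applied on an axis. Suppose that all forward orbits from $f(W)$ existed and stayed in $\{G>0\}$. The sets $f^n(W)$ would then be pairwise disjoint, of equal area, and contained in a bounded region, which is impossible. The Lemma therefore applies to arbitrarily short radial segments, on which $\lambda=0$.

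By (9), $\zeta_{m-1}\notin B$, so $m\to\infty$ as the segments shrink. A diagonal subsequence gives limits $y_l=\lim\zeta_{m-l}$ for all $l\ge0$. We have $y_0\in\{\eta=0\}$, $y_1\notin B$, and, for $l\ge1$,
$$
y_l\in K,\qquad f(y_l)=y_{l-1},\qquad\sum_{l\ge1}S(y_l)\le C .
$$
Since $S$ is continuous on $K$ and positive away from $0$, it follows that $y_l\to0$. In particular, $\epsilon>0$ along the whole orbit.

Inside the gap the origin is hyperbolic, so this orbit, like any orbit tending to $0$, converges exponentially. At $k_+$ both eigenvalues of $M$ equal $1$, so no nonzero orbit converges exponentially, but the power is still finite. To see this, put $G_l=G(y_l)$. For large $l$, (9) and Young's inequality give
$$
G_l>0,\qquad G_{l-1}-G_l\ge\gamma G_l^{4/3}.
$$
Thus $G_l^{-1/3}$ grows at least linearly, and $G_l=O(l^{-3})$. Summing (9) gives $\sum_{i>l}|y_i|^4=O(l^{-3})$. By the Cauchy–Schwarz inequality, $\sum_{l<i\le2l}|y_i|^2=O(l^{-1})$, so $\sum|y_l|^2<\infty$.

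At the node represented by $y_0$, we have $u_1=0$, and the data of $u_2$ are proportional to those of $\psi$ at $0$. By uniqueness for Eq. (1), $u_1$ is odd about this node and $u_2$ has the parity of $\psi$. The right tail mirrors the left one, and we obtain the first soliton.

Now let $k_2$ lie inside the gap. Symmetric homoclinic orbits of reversible maps are known to come in pairs [15]. Since our map need not be globally defined, we obtain the second soliton directly from the flow.

For large $l$, the point $y_l$ lies on the local unstable curve of $f$. On this curve $G>0$ by (9), and Eq. (4) gives
$$
\int_0^\zeta\lambda=\sum_{i\ge1}S(f^{-i}\zeta)\ge0 .
$$
The Lemma then gives a connected arc $\Lambda$ of the unstable curve that joins $0$ to a point $y$ on $\eta=0$.

Let $u^t(x)$, $0\le t\le1$, be the solutions whose data run along $\Lambda$ from $f^{-1}y$ to $y$. They all approach a translate of the grating as $x\to-\infty$. Let $T$ be the cell length of $u^0$. The reflection symmetry at $y$ gives
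$$
u^1(x)=\big(u_1^0(T-x),\ \theta u_2^0(T-x)\big), \tag{11}
$$
where $\theta$ is $\nu$ times the parity of $\psi$ about $0$. Since $\psi(x+L)=\nu\psi(x)$, this $\theta$ is the parity of $\psi$ about $L/2$.

One component, $u_j^t$, oscillates uniformly. Label its zeros $x_i(t)$, $i\in\mathbb Z$, in increasing order and continuously in $t$. After a shift of the labels, Eq. (11) gives $x_i(1)=T-x_{d-i}(0)$ with $d=0$ or $d=1$. Let $h^t$ be the other component or its derivative, whichever satisfies $h^1(x)=-h^0(T-x)$.

If $d=0$, the slope of $u_j^t$ at $x_0(t)$ has a constant sign, so $u_j$ enters Eq. (11) with the factor $-1$. The quantity $h^t(x_0(t))$ takes opposite values at $t=0$ and $t=1$. Hence $u_j=h=0$ at some $(t,x)$.

If $d=1$, the sign of $u_j^t$ on $(x_0(t),x_1(t))$ is constant, so its factor is $+1$. Over this interval, the plane path $x\mapsto(u_j',h)$ joins opposite open half-planes. If it missed the origin for all $t$, it would make an odd number of half-turns, independent of $t$. But Eq. (11) reverses the sign of this number. Hence $u_j'=h=0$ at some $(t,x)$.

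In either case, some $u^t$ has a point about which $u_1$ is even and $u_2$ has parity $\theta$. This is the second soliton.

It remains to prove that there are infinitely many. The forward orbit of $y$ tends to $0$, and it eventually has $G<0$ by (9). Fix a large $n$ and take any sufficiently short piece $\Gamma$ of $\Lambda$ ending at $y$. Then $\Gamma_0=f^n\Gamma$ is close to $0$ and has $G<0$. As long as $G<0$ on the successive images of $\Gamma_0$, (9) gives
$$
\gamma\sum_{i<m}|f^i\zeta|^2\le|G(\zeta)|,\qquad\zeta\in\Gamma_0,
$$
and by induction these images remain in $B$.

If this continues for all $m$, every point of $\Gamma$ gives a soliton. Otherwise, by connectedness, some image of $\Gamma_0$ meets an axis at a point other than the image of $y$, and this point gives a symmetric soliton. Thus $y$ is a limit of other soliton points of $\Lambda$. An orbit meets a short piece of $\Lambda$ at most once, and reflections and sign changes identify only finitely many orbits. The Theorem is proved.

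In conclusion, we have found the exact existence domain of band-gap solitons on every sign-changing grating. For the photorefractive model, this proves that the types of states computed in Ref. [2] exist throughout their gaps, up to the cutoff $k_2=1/s$ in the focusing semi-infinite gap. It also adds solitons in infinitely many higher gaps, and a finite-power state at one edge of each. Neither occurs in the Kerr limit. Our results concern stationary solutions. They do not settle the dynamical stability of these states, or whether the two symmetric solitons have exactly equal powers, as reported numerically in Ref. [2].

---

[1] N. K. Efremidis *et al.*, Phys. Rev. E **66**, 046602 (2002); J. W. Fleischer *et al.*, Phys. Rev. Lett. **90**, 023902 (2003).

[2] A. S. Desyatnikov, E. A. Ostrovskaya, Yu. S. Kivshar, and C. Denz, Phys. Rev. Lett. **91**, 153902 (2003); arXiv:nlin/0304008.

[3] H. J. Shin, J. Phys. A **37**, 8017 (2004); arXiv:nlin/0312052.

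[4] Y. V. Kartashov, V. A. Vysloukh, and L. Torner, Prog. Opt. **52**, 63 (2009); arXiv:0907.0849.

[5] D. E. Pelinovsky, A. A. Sukhorukov, and Yu. S. Kivshar, Phys. Rev. E **70**, 036618 (2004).

[6] A. Pankov, Milan J. Math. **73**, 259 (2005).

[7] T. Bartsch and Y. Ding, Math. Ann. **313**, 15 (1999).

[8] F. Oliveira, Ergodic Theory Dynam. Systems **7**, 567 (1987).

[9] T. Jézéquel, P. Bernard, and É. Lombardi, arXiv:1401.1509.

[10] W. Magnus and S. Winkler, *Hill's Equation* (Interscience, 1966); M. S. P. Eastham, *The Spectral Theory of Periodic Differential Equations* (Scottish Academic Press, 1973).

[11] A. R. Its and V. B. Matveev, Theor. Math. Phys. **23**, 343 (1975).

[12] W. K. Hayman, *Meromorphic Functions* (Clarendon Press, 1964), Chap. 2.

[13] J. B. Keller, J. Math. Phys. **2**, 262 (1961).

[14] P. H. Rabinowitz, Proc. Roy. Soc. Edinburgh A **114**, 33 (1990).

[15] D. Sterling, H. R. Dullin, and J. D. Meiss, Physica D **134**, 153 (1999); arXiv:chao-dyn/9904019.
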